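# A short proof of the sharp isoperimetric inequality under the curvature-dimension-diameter condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of E. Milman's sharp isoperimetric inequality for weighted Riemannian manifolds, for all values of the curvature, dimension and diameter bounds. The inequality contains those of Lévy–Gromov and Bakry–Ledoux. The proof uses neither perimeter minimizers nor needle decompositions. We maximize $\mu(A)^v\mu(B)^{1-v}$ over pairs of closed sets at distance at least $r$, and test the maximizer against one explicit family of competitors. Beyond Jacobi fields, the only tools are the Arzelà–Ascoli theorem, Alexandrov's theorem on second derivatives, and the area formula. We also prove sharpness by a single construction that works in every dimension.

## 1. Introduction

### The theorem

Let $(M,g)$ be a complete connected smooth Riemannian manifold of dimension $n\ge2$, with distance $d$. Fix $\rho\in\mathbb R$, $q\in[0,\infty]$ and $D\in(0,\infty]$. Put $m=n+q-1$, and let $1/\infty=0$.

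A probability measure $\mu=\Psi\,\mathrm{vol}|_\Omega$ satisfies $CDD(\rho,n+q,D)$ if the following hold:

- $\Omega$ is a domain of diameter at most $D$ with (possibly empty) $C^2$ boundary, and any two points of $\Omega$ are joined by a minimizing geodesic lying in $\Omega$.
- On $X:=\overline\Omega$ we have $\Psi>0$, $\log\Psi\in C^2(X)$ and
$$\mathrm{Ric}_{g,\Psi,q}:=\mathrm{Ric}_g-\nabla^2\log\Psi-\tfrac1q\,d\log\Psi\otimes d\log\Psi\ \ge\ \rho g .$$

For $q=0$, the density $\Psi$ is required to be constant and the tensor is $\mathrm{Ric}_g$.

Write $d_E=d(\cdot,E)$. The boundary measure of a Borel set $E$ and the isoperimetric profile are
$$\mu^+(E)=\liminf_{r\downarrow0}\frac{\mu(\{d_E<r\})-\mu(E)}r,\qquad \mathcal I(v)=\inf\{\mu^+(E):\mu(E)=v\}.$$

For $H\in\mathbb R$, the *model density* $J_H$ is the solution of
$$(\log J)''+\tfrac1m\big((\log J)'\big)^2=-\rho,\qquad J(0)=1,\quad J'(0)=H,\tag{1}$$
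on its maximal interval of positivity, extended by zero. If $m=\infty$, then $J_H(t)=e^{Ht-\rho t^2/2}$. If $m<\infty$, then on that interval
$$J_H=\Big(s_\delta'+\frac Hm\,s_\delta\Big)^m,$$
where $\delta=\rho/m$, and $s_\delta''+\delta s_\delta=0$, $s_\delta(0)=0$, $s_\delta'(0)=1$. By (1), if $J$ is a model density and $J(c)>0$, then $t\mapsto J(c\pm t)/J(c)$ are model densities too.

For an interval $L$, let $\mathcal I^\flat(J,L)(v)$ be the least boundary measure of a half-line of measure $v$, for the probability measure proportional to $J1_L\,dt$. It is defined to be $0$ if $\int_LJ=\infty$. Put
$$\mathcal I_*(v)=\inf\big\{\mathcal I^\flat(J_H,[-a,b])(v):\ H\in\mathbb R,\ a,b\ge0,\ a+b=D\big\},$$
where $a=b=\infty$ if $D=\infty$. The cases $v=0,1$ are trivial, so we fix $v\in(0,1)$ throughout.

**Theorem 1** (Milman [14, Theorem 1.2]). *If $(M,g,\mu)$ satisfies $CDD(\rho,n+q,D)$, then $\mathcal I(v)\ge\mathcal I_*(v)$.*

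**Theorem 2** (Milman [14, Theorem 1.5]). *For every $n\ge2$ and all $\rho,q,D,v$, the infimum of $\mathcal I(v)$ over oriented $n$-dimensional spaces satisfying $CDD(\rho,n+q,D)$ equals $\mathcal I_*(v)$.*

### Previous proofs

For $\rho>0$ and $D=\infty$, Theorem 1 is due to Gromov [10] when $q=0$, to Bakry and Ledoux [3] when $q=\infty$, and to Bayle [4] when $0<q<\infty$. I know of two approaches to the full theorem.

1. Milman [14] follows Gromov. He applies a weighted Heintze–Karcher inequality [11, 4, 16] to an isoperimetric minimizer. This requires the regularity theory of geometric measure theory, in the interior and at $\partial\Omega$, and an analysis of tangent cones.
2. Klartag [12] reduces the problem to dimension one by a needle decomposition. Cavalletti and Mondino [6] extended this method to metric measure spaces. The reduction is quick once the decomposition is available. Constructing the decomposition requires regularity of the transport rays of a Kantorovich potential, a disintegration of $\mu$, and proofs of the curvature bound and of mass balance on almost every ray.

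In the unweighted setting there is a third route. Antonelli, Pasqualetto, Pozzetta and Semola [2] prove Laplacian bounds for the distance from an isoperimetric set without the deep regularity theorem, and these bounds imply the Lévy–Gromov inequality [19]. This route uses sets of finite perimeter, topological regularity of minimizers, and the equivalence of viscosity and distributional Laplacian bounds.

### What is new

The theorems are Milman's; the contribution here is the proofs. The proof of Theorem 1 needs none of the theories just listed. All of its inputs are textbook facts, stated in Section 2.

The idea is to optimize at a fixed scale $r>0$, and to let $r\to0$ only in the final numerical inequality. At a fixed scale, an optimal pair of sets exists by Arzelà–Ascoli. Its optimality condition compares two *volumes*, so we never need a perimeter, a normal or a mean curvature of either set. The boundary of $\Omega$, noncompactness and the case $q=\infty$ need no separate geometric argument.

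Several ingredients have precedents:

- Gromov's plan of sweeping out both sides of an extremal object is retained.
- Separated pairs are familiar from Lovász and Simonovits [13]. Fixed-scale Minkowski perimeters in $\mathbb R^n$ are studied in [7].
- Sliding the parallel sets of a test surface is an idea of Caffarelli and Córdoba [5] and Petrunin [18], developed in [15, 2].
- Jacobians at Alexandrov points are used as in [8].
- Lemma 6 is an elementary balancing step from [14], reproved here.

For Theorem 2 we use a warped product, as in [14], but we cut out a thin convex tube by an explicit formula. This removes both the gluing of caps and the separate two-dimensional construction of [14].

## 2. Textbook facts

A *segment* is a unit-speed minimizing geodesic. Since $\partial\Omega$ has volume zero, $\mu=\Psi\,\mathrm{vol}|_X$. Every nonempty relatively open subset of $X$ has positive measure.

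**(F1) Shortest paths have no corners.** Consequently, if $y$ is an interior point of a shortest path to a closed set $C$, then the shortest path from $y$ to $C$ is unique.

Any two points of $X$ are joined by a segment in $X$, obtained as a limit of segments in $\Omega$. Moreover, *every* segment from $x\in\Omega$ to $y\in X$ lies in $X$. Indeed, its initial part lies in $\Omega$, and the remaining part is the unique segment between its endpoints.

**(F2) Alexandrov's theorem** [20, Theorems 14.1 and 14.25]. Let $C$ be nonempty and closed, and let $u=d_C$. Near a point outside $C$ we have $u=\min_z\,(u(z)+d(z,\cdot))$, where $z$ ranges over a small sphere about that point. So $u$ is locally semiconcave outside $C$.

By Alexandrov's theorem, almost every $x\notin C$ is *regular* in the following sense. There is a symmetric operator $Q$ on $T_xM$ such that
$$u(\exp_xe)=u(x)+\langle\nabla u(x),e\rangle+\tfrac12\langle Qe,e\rangle+o(|e|^2),$$
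and the almost everywhere defined field $\nabla u$ is differentiable at $x$, with covariant derivative $Q$.

At a point outside $C$ where $u$ is differentiable, the shortest path to $C$ is unique and has initial velocity $-\nabla u$. In particular $|\nabla u|=1$ there. Hence $Q\nabla u(x)=0$ at regular points, and the level sets $\{u=c\}$, $c>0$, have volume zero.

**(F3) The area formula** [9, §§3.1.8, 3.2.5], [1, §5.5]. Let $T$ be a map between $n$-manifolds, defined almost everywhere on an open set and differentiable at each point of a measurable set $Z$. For Borel $h\ge0$,
$$\int_{T(Z)}h\,d\mathrm{vol}\le\int_Z(h\circ T)\,|\det dT|\,d\mathrm{vol},$$
with equality if $T$ is injective on $Z$. We call $(\Psi\circ T)|\det dT|$ the *weighted Jacobian* of $T$.

**(F4) Jacobi fields** [11], [17, Chapter 10]. Let $\gamma(\tau)=\exp_x(\tau\xi)$, $0\le\tau\le t$, be a segment in $X$, and let $S$ be a symmetric operator on $\xi^\perp$. In a parallel frame of $\dot\gamma^\perp$, solve the Jacobi equation $Y''+RY=0$ with $Y(0)=\mathrm{Id}$ and $Y'(0)=S$. Set
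$$j_S(\tau)=\Psi(\gamma(\tau))\,|\det Y(\tau)|.$$
This depends continuously on $S$.

Let $K$ be a smooth hypersurface through $x$ whose unit normal $\nu$ satisfies $\nu(x)=\xi$ and $\nabla\nu(x)=S$. Then $j_S(\tau)$ is the weighted Jacobian at $(x,\tau)$ of the map $(z,s)\mapsto\exp_z(s\nu(z))$. If $\gamma$ is a shortest path from $K$ to $\gamma(t)$, there is no focal point before time $t$. In that case $j_S>0$ on $[0,t)$, and there
$$(\log j_S)''+\tfrac1m\big((\log j_S)'\big)^2\le-\rho.\tag{2}$$

We recall the proof of (2). The matrix $U=Y'Y^{-1}$ is symmetric and satisfies $U'+U^2+R=0$. Put $\theta=\operatorname{tr}U$ and $\omega=(\log\Psi\circ\gamma)'$, so that $(\log j_S)'=\theta+\omega$. The curvature bound and two uses of Cauchy–Schwarz give
$$(\theta+\omega)'\le-\rho-\frac{\theta^2}{n-1}-\frac{\omega^2}q\le-\rho-\frac{(\theta+\omega)^2}m.$$
If $q=0$, then $\omega=0$ and the term $\omega^2/q$ is omitted.

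## 3. Optimal pairs

Fix $r>0$ with $\rho r^2<\pi^2m$. A pair $(A,B)$ of closed subsets of $X$ is *separated* if $d(x,y)\ge r$ for all $x\in A$ and $y\in B$. Its *gap* is $G=X\setminus(A\cup B)$. We maximize
$$\Phi(A,B)=\Big(\frac{\mu(A)}v\Big)^v\Big(\frac{\mu(B)}{1-v}\Big)^{1-v}$$
over separated pairs. We assume that the supremum is positive, as it is for small $r$.

**Proposition 3.** *There are a maximizing pair $(A,B)$, a number $H\in\mathbb R$, and $a,b\in[0,\infty]$ with $a+b\le D$, such that*
$$\mu(A)\le\frac{\mu(G)}r\int_{-a}^0J_H,\qquad \mu(B)\le\frac{\mu(G)}r\int_0^bJ_H.$$

The proof occupies this section.

### Step 1. Existence and the optimality condition

Take a maximizing sequence $(A_i,B_i)$. By Arzelà–Ascoli, we may assume that the functions $\min(d_{A_i},r)$ converge pointwise on $X$ to a $1$-Lipschitz function $f$. The pair $A=\{f=0\}$, $B=\{f=r\}$ is separated. A point that lies in infinitely many $A_i$ lies in $A$, so $\mu(A)\ge\limsup\mu(A_i)$. The same holds for $B$. Thus $(A,B)$ is a maximizer. Enlarging $A$ if necessary, we may assume
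$$A=\{x\in X:d_B(x)\ge r\}.\tag{3}$$

Suppose another separated pair has measures $\mu(A)-\alpha$ and $\mu(B)+\beta$, with $\alpha\ge0$ small. Maximality gives
$$\beta\le\mu(B)\Big[\Big(1-\frac\alpha{\mu(A)}\Big)^{-\frac v{1-v}}-1\Big]=\kappa\alpha+O(\alpha^2),\qquad\kappa:=\frac{v\,\mu(B)}{(1-v)\,\mu(A)}.\tag{4}$$
Exchanging the roles of $A$ and $B$ replaces $\kappa$ by $1/\kappa$.

Let $J$ be the model density that is positive on $[0,r]$ and has
$$J(0)=1,\qquad J(r)=\kappa.$$
For $m<\infty$ it is given on $[0,r]$ by
$$J(t)^{1/m}=\frac{s_\delta(r-t)+\kappa^{1/m}s_\delta(t)}{s_\delta(r)},$$
which is positive because $\delta r^2<\pi^2$. For $m=\infty$, take $J'(0)=r^{-1}\log\kappa+\rho r/2$.

### Step 2. A pointwise Jacobian bound

Let $u=d_A$. Let $Z$ be the set of regular points of $u$ in $B\cap\Omega$ at which $u>r$. By (F2), $\mu(B\setminus Z)=0$.

Fix $x\in Z$. Put $t=u(x)$, $\xi=-\nabla u(x)$ and $S=-Q|_{\xi^\perp}$. Let $\gamma(\tau)=\exp_x(\tau\xi)$, $0\le\tau\le t$, be the unique shortest path from $x$ to $A$. It lies in $X$ by (F1).

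For $\eta>0$, define a smooth function $\varphi$ near $x$ by
$$\varphi(\exp_xe)=t+\langle\nabla u(x),e\rangle+\tfrac12\langle Qe,e\rangle-\tfrac\eta2|e|^2.$$
Then $\varphi<u$ in a punctured neighbourhood of $x$. Let $K\subset\Omega$ be a compact neighbourhood of $x$ in the smooth hypersurface $\{\varphi=t\}$, small enough that
$$u>t\quad\text{on }K\setminus\{x\}.\tag{5}$$
The normal $\nu=-\nabla\varphi/|\nabla\varphi|$ satisfies $\nu(x)=\xi$ and $\nabla\nu(x)=S+\eta\,\mathrm{Id}$ on $\xi^\perp$. Write $j=j_{S+\eta\mathrm{Id}}$. By (5), $\gamma$ is a shortest path from $K$ to $\gamma(t)$. So $j$ is positive and satisfies (2) on $[0,t)$.

The following lemma is the heart of the proof.

**Lemma 4.** $\ j(t-r)\le\kappa\,j(t)$.

*Proof.* For small $\varepsilon>0$, consider the competitor
$$A'=\{y\in A:d_K(y)\ge t+\varepsilon\},\qquad B'=B\cup\{y\in X:d_K(y)\le t+\varepsilon-r\}.$$
It is separated, because $d_K$ is $1$-Lipschitz. Let $\alpha=\mu(A\setminus A')$ be the loss and $\beta=\mu(B'\setminus B)$ the gain.

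Put $N(z,s)=\exp_z(s\nu(z))$. Its weighted Jacobian $\mathcal J$ is continuous on $N^{-1}(X)$, and $\mathcal J(x,\cdot)=j$. Let
$$W=\{(z,s)\in K\times[t,t+\varepsilon):\ N(z,s)\in A,\ \ d_K(N(z,s))=s\}.$$

*The loss.* As $\varepsilon\to0$, segments from $K$ to $A$ of length less than $t+\varepsilon$ subconverge to segments from $K$ to $A$ of length at most $t$. By (5), the only such segment is $\gamma$. So their initial points, initial velocities and lengths tend uniformly to $x$, $\xi$ and $t$. In particular, $W$ shrinks to the point $(x,t)$.

If $y\in A\setminus A'$, a shortest path from $K$ to $y$ is one of these segments. For small $\varepsilon$ it starts at an interior point $z$ of $K$, so it is orthogonal to $K$. Its initial velocity is close to $\xi$, and therefore equals $\nu(z)$. Hence $A\setminus A'\subset N(W)$, and
$$\alpha\le\int_W\mathcal J(z,s)\,dz\,ds.\tag{6}$$
In particular, $\alpha\to0$ as $\varepsilon\to0$.

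*The gain.* Let $(z,s)\in W$ and $y'=N(z,s-r)$. Since $s\ge t>r$, the point $y'$ is interior to a shortest path from $K$ to $N(z,s)\in A$. By (F1), $y'$ lies in $X$ and determines $(z,s)$. Also $d_K(y')=s-r$, so $y'\in B'$. Finally $u(y')\le r$, so $y'\notin B$ unless $y'$ belongs to the null set $\{u=r\}$. Hence
$$\beta\ge\int_W\mathcal J(z,s-r)\,dz\,ds.\tag{7}$$

*The set $W$ has positive measure.* At the point $\gamma(t-r+\varepsilon/2)$ we have $u<r$ and $d_K<t+\varepsilon-r$. A neighbourhood of this point in $X$ therefore lies in $B'\setminus B$, so $\beta>0$. Then $\alpha>0$ by (4), and $W$ has positive measure by (6).

Combining (4), (6) and (7) gives
$$\int_W\mathcal J(z,s-r)\,dz\,ds\le(\kappa+o(1))\int_W\mathcal J(z,s)\,dz\,ds.$$
Divide by the measure of $W$ and let $\varepsilon\to0$. ∎

**Lemma 5.** *For $0\le s\le r$ we have $\ J(s)\,\Psi(x)\le J(t)\,j_S(t-s)$.*

*Proof.* The function $\psi(s)=j(t-s)$ is positive on $(0,t]$ and satisfies the inequality (2) there. Lemma 4 says that $\psi(r)\le\kappa\psi(0)$, so $\psi(0)>0$ as well.

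On the interval $[0,t]\cap\{J>0\}$, put $w=\log(\psi/J)$ and $k=(\log J)'$. Subtracting (1) from (2) gives
$$w''\le-\frac{(k+w')^2-k^2}m\le-\frac{2k}m\,w',$$
that is, $(J^{2/m}w')'\le0$. So $w$ is a concave function of the increasing variable $\int_0^sJ^{-2/m}$.

Since $w(r)\le w(0)$, concavity gives $w\ge w(r)$ on $[0,r]$, and $w\le w(r)$ to the right of $r$. The second inequality reads $J\ge e^{-w(r)}\psi$, so $J$ cannot reach zero on $[r,t]$. Therefore $w(t)\le w(s)$ for $0\le s\le r$, which means
$$J(s)\,\Psi(x)\le J(t)\,j(t-s).$$
Now let $\eta\to0$. ∎

### Step 3. Pushing $B$ through the gap

For $\tau>0$, consider the map
$$T_\tau(x)=\exp_x(-\tau\nabla u(x))\quad\text{on}\quad Z_\tau=\{x\in Z:0<u(x)-\tau<r\}.$$
We have $u(T_\tau x)=u(x)-\tau$, so $T_\tau$ maps $Z_\tau$ into $G$. It is injective by (F1): the point $x$ is recovered by extending backwards, for time $\tau$, the unique shortest path from $T_\tau x$ to $A$.

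The differential of $T_\tau$ at $x$ sends $e$ to the value at time $\tau$ of the Jacobi field with initial data $(e,-Qe)$. Since $Q\xi=0$, the weighted Jacobian of $T_\tau$ at $x$ is $j_S(\tau)$. Lemma 5 with $s=u(x)-\tau$, followed by (F3), gives
$$\int_{Z_\tau}J(u-\tau)\,d\mu\le\int_{T_\tau(Z_\tau)}J(u+\tau)\,d\mu\le\int_G\big(J1_{[r,b_0]}\big)(u+\tau)\,d\mu,$$
where $b_0=\sup_Bd_A$. Integrate over $\tau\in(0,\infty)$. By Tonelli's theorem,
$$\mu(B)\int_0^rJ\le\mu(G)\int_r^{b_0}J.\tag{8}$$

We have not yet used (3), so the same argument applies with $A$ and $B$ exchanged. The model density is then $J(r-\cdot)/\kappa$. With $a_0=\sup_Ad_B-r$, the result is
$$\mu(A)\int_0^rJ\le\mu(G)\int_{-a_0}^0J.\tag{9}$$

Next we check that $a_0+b_0\le D$. Join $x\in A$ to $y\in B$ by a segment in $X$. It contains a point $p$ with $d_B(p)=r$, and $p\in A$ by (3). Hence
$$(d_B(x)-r)+d_A(y)\le d(x,p)+d(p,y)\le D.$$

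Finally, choose $c\in[0,r]$ with $\int_0^rJ=rJ(c)$. Then (8) and (9) give Proposition 3 with $J_H=J(c+\cdot)/J(c)$, $a=a_0+c$ and $b=b_0-c$. ∎

## 4. Proof of Theorem 1

If $D=\infty$ and $\rho\le0$, then $J_0$ is not integrable and $\mathcal I_*(v)=0$. So assume that $D<\infty$ or $\rho>0$.

**Lemma 6.** *If $H\in\mathbb R$, $a,b\ge0$ and $a+b\le D$, then*
$$\mathcal I_*(v)\cdot\min\Big(\frac1v\int_{-a}^0J_H,\ \frac1{1-v}\int_0^bJ_H\Big)\le1.$$

*Proof.* Increasing $a$ and $b$, we may assume $a+b=D$, with $a=b=\infty$ if $D=\infty$.

Suppose first that the two terms in the minimum are equal. Then both equal $\int_{-a}^bJ_H$. For the normalized model measure on $[-a,b]$, the half-line $(-\infty,0)$ has measure $v$ and boundary measure $1/\int_{-a}^bJ_H$. The claim follows from the definition of $\mathcal I_*$.

In general we make the two terms equal by varying a parameter in which one term is nondecreasing and the other is nonincreasing. This cannot decrease their minimum.

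- If $D<\infty$, vary $a\in[0,D]$ with $b=D-a$, and use the intermediate value theorem.
- If $D=\infty$, vary $H$. By the explicit formulas, $J_H(t)$ is nondecreasing in $H$ for $t>0$ and nonincreasing in $H$ for $t<0$. The two terms are equal for the model density $J_0(c+\cdot)/J_0(c)$, where $c$ is the $v$-quantile of the integrable density $J_0$. ∎

Now let $\mu(E)=v$ and $P=\mu^+(E)<\infty$. Let $r\to0$ along a sequence for which $\mu(\{d_E<r\})=v+rP+o(r)$. The pair
$$\big(\overline E\cap X,\ \{d_E\ge r\}\cap X\big)$$
is separated, and its value of $\Phi$ is at least
$$\Big(1-\frac{rP+o(r)}{1-v}\Big)^{1-v}=1-rP+o(r).$$

Let $(A_r,B_r)$ be the maximizing pair from Proposition 3, with gap $G_r$. The weighted arithmetic-geometric mean inequality gives
$$1-rP+o(r)\le\Phi(A_r,B_r)\le\mu(A_r)+\mu(B_r)=1-\mu(G_r).$$
Thus $\mu(G_r)/r\le P+o(1)$. Moreover, every limit point of $(\mu(A_r),\mu(B_r))$ has sum $1$ and gives equality in the mean inequality. So $(\mu(A_r),\mu(B_r))\to(v,1-v)$.

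By Proposition 3 and Lemma 6,
$$\frac{\mu(G_r)}r\ \ge\ \mathcal I_*(v)\,\min\Big(\frac{\mu(A_r)}v,\frac{\mu(B_r)}{1-v}\Big).$$
Letting $r\to0$ gives $P\ge\mathcal I_*(v)$. ∎

## 5. Proof of Theorem 2

If $D=\infty$ and $\rho\le0$, round spheres of large radius show that the infimum is $0$.

Otherwise, fix a model density $J=J_H$ and an interval $[-a,b]$ as in the definition of $\mathcal I_*$. The number $\mathcal I^\flat(J,L)(v)$ is the smaller of the values of the normalized density at its $v$- and $(1-v)$-quantiles. It therefore converges to $\mathcal I^\flat(J,[-a,b])(v)$ as compact intervals $L$ exhaust $(-a,b)\cap\{J>0\}$.

So fix $L=[t_0,t_1]$ with $0<t_1-t_0<D$ and $J>0$ on $L$. It suffices to construct $CDD(\rho,n+q,D)$ spaces with $\mathcal I(v)\le\mathcal I^\flat(J,L)(v)+o(1)$. We use the standard formulas for warped products [17, Chapter 7].

**Metric and density.** Let $F$ be the round $(n-1)$-sphere of radius $R$. Fix $o\in F$ and put $p(y)=d_F(o,y)^2$. Choose a smooth function $f:\mathbb R\to(0,\infty)$ that equals $J^{1/m}$ near $L$ and equals $1$ outside a compact set. If $q=\infty$, take $f\equiv1$. The manifold
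$$M=\mathbb R\times F,\qquad g=dt^2+f(t)^2g_F,$$
is complete and orientable. Near the axis $L\times\{o\}$, put
$$\Psi(t,y)=J(t)f(t)^{1-n}\,\Psi_F(y),\qquad\Psi_F=e^{-\Lambda p},$$
where $\Lambda\ge0$, and $\Lambda=0$ if $q=0$. We claim that there
$$\mathrm{Ric}_{g,\Psi,q}=\rho\,dt^2+\mathrm{Ric}_{g_F,\Psi_F,q}-c(t)\,g_F,\tag{10}$$
where $c=ff''+(m-1)f'^2$ if $q<\infty$, and $c=0$ if $q=\infty$.

For $q=\infty$ the space is a product, and (10) follows from $(\log J)''=-\rho$. For $q<\infty$ we have $-mf''/f=\rho$, $\Psi=f^q\Psi_F$, and
$$\mathrm{Ric}_g=-(n-1)\frac{f''}f\,dt^2+\mathrm{Ric}_{g_F}-\big(ff''+(n-2)f'^2\big)g_F.$$
This proves (10) for $q=0$. For $0<q<\infty$, put $h=\Psi_F^{1/q}$. Then (10) follows from
$$\mathrm{Ric}_{g,\Psi,q}=\mathrm{Ric}_g-q\,\frac{\nabla^2(fh)}{fh},\qquad\frac{\nabla^2(fh)}{fh}=\frac{f''}f\,dt^2+\frac{\nabla_F^2h}h+f'^2g_F.$$

At $o$ we have $\mathrm{Ric}_{g_F,\Psi_F,q}=\big((n-2)R^{-2}+2\Lambda\big)g_F$. If $(n,q)\ne(2,0)$, choose $R$ small or $\Lambda$ large so that this coefficient exceeds $\max_L(c+\rho f^2)$. If $(n,q)=(2,0)$, then $c=-\rho f^2$ and (10) equals $\rho g$. In every case, $\mathrm{Ric}_{g,\Psi,q}\ge\rho g$ in a neighbourhood of the axis.

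**A convex tube.** Let $V\subset F$ be a small strongly convex ball about $o$ on which $\nabla_F^2p\ge g_F$. Consider a segment $(t(\tau),y(\tau))$ with endpoints in $\mathbb R\times V$. Its projection $y$ is a shortest path in $F$, up to parametrization. Otherwise we could replace $y$ by a shorter path, traversed at proportionally smaller speed. So $y$ stays in $V$.

The geodesic equations are $\ddot t=ff'|\dot y|_F^2$ and $\nabla^F_\tau(f^2\dot y)=0$. In the parameter $\sigma$ defined by $d\sigma=d\tau/f^2$, the curve $y$ is therefore a geodesic of $F$, of some constant speed $\lambda$. With $\zeta(t)=\int_0^tf^{-2}$, we get
$$\frac{d^2\zeta}{d\sigma^2}=f^2\,\ddot t=\frac{f'}f\,\lambda^2,\qquad\frac{d^2p}{d\sigma^2}\ge\lambda^2.$$
Let $C=\sup|f'/f|$. Then $p$ and $Cp\pm\zeta$ are convex functions of $\sigma$. Hence so is the $C^2$ function
$$\Theta=p+\big(Cp+\zeta-\zeta(t_1)\big)_+^3+\big(Cp-\zeta+\zeta(t_0)\big)_+^3,$$
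where $x_+=\max(x,0)$. It follows that, for small $\varepsilon>0$, the domain
$$\Omega_\varepsilon=\{(t,y)\in\mathbb R\times V:\Theta(t,y)<\varepsilon^2\}$$
is geodesically convex.

Its boundary is $C^2$. Indeed, $\Theta$ vanishes on the axis, so by convexity it has negative initial derivative along a segment from any point of $\{\Theta=\varepsilon^2\}$ to the axis. Thus $\varepsilon^2$ is a regular value.

From the definition of $\Theta$, there are numbers $\eta=\eta(\varepsilon)\to0$ such that
$$[t_0+\eta,t_1-\eta]\times\{p<\varepsilon^2\}\ \subset\ \Omega_\varepsilon\ \subset\ [t_0-\eta,t_1+\eta]\times\{p<\varepsilon^2\}.\tag{11}$$
So $\operatorname{diam}\Omega_\varepsilon\to t_1-t_0<D$. For small $\varepsilon$, the probability measure $\mu_\varepsilon$ proportional to $\Psi\,\mathrm{vol}|_{\Omega_\varepsilon}$ therefore satisfies $CDD(\rho,n+q,D)$.

**Test sets.** We have $\Psi\,d\mathrm{vol}=J(t)\Psi_F(y)\,dt\,d\mathrm{vol}_F$. By (11), the law of $t$ under $\mu_\varepsilon$ has density proportional to $J\chi_\varepsilon$, where
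$$1_{[t_0+\eta,\,t_1-\eta]}\le\chi_\varepsilon\le1_{[t_0-\eta,\,t_1+\eta]}.$$
For small $\varepsilon$, its $v$- and $(1-v)$-quantiles lie in $(t_0+\eta,t_1-\eta)$. For $s$ in this interval, the sets $\{t<s\}$ and $\{t>s\}$ have boundary measure equal to the density at $s$. Take these sets with measure $v$ and let $\varepsilon\to0$. The smaller of their boundary measures tends to $\mathcal I^\flat(J,L)(v)$. Together with Theorem 1, this proves Theorem 2. ∎
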